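\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Dc}{\cD_{\mathrm{c}}}
\newcommand{\Db}{\cD_{\mathrm{b}}}
\newcommand{\Hyp}[1]{\textnormal{\textbf{(H#1)}}}

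\begin{document}

\title[A short proof of kinetic geometric control]
{A Short Proof of Quantitative Geometric Control\\ in Linear Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Dietert, H\'erau, Hutridurga
  and Mouhot on exponential relaxation for linear kinetic equations
  whose collisions act only in part of the domain. The generality is
  unchanged: the collision operator is abstract, potentials,
  boundaries, unbounded control sets and hypoelliptic correctors are
  allowed, and the constants are computable. The weighted right inverse
  of the divergence is replaced by a mollification, estimated with
  Plancherel's theorem. The estimate of the global average is replaced
  by the subtraction of a multiple of the equilibrium. The
  compatibility hypothesis at the boundary turns out to be automatic.
\end{abstract}

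\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Dietert, H\'erau, Hutridurga and Mouhot \cite[Theorem~1.15]{DHHM} proved
that a linear kinetic equation relaxes exponentially, at a computable
rate, when the region $\Sigma$ in which collisions occur satisfies a
geometric control condition. This note reproves their theorem with no
tool deeper than Plancherel's theorem.

Let $E$ be the energy that a solution $f$ loses during the time interval
$[0,T+1]$, and let $f_\infty$ be the equilibrium. We prove two estimates.
\begin{enumerate}
\item[(A)] The initial energy is controlled by $E$ and by the size of
  $f$ on $(0,T)\times\Sigma$.
\item[(B)] On $(0,T)\times\Sigma$, the solution is within $O(\sqrt E)$
  of $cf_\infty$ for some constant $c$.
\end{enumerate}
The function $f-cf_\infty$ is also a solution, and it loses the same
energy. Applying (A) to it gives the theorem, with no need to know
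anything about $c$. Estimate (A) is one integration by parts. Estimate
(B) follows from the Poincar\'e inequality for a mollified density. The
functional inequality behind (B) is proved in Section~\ref{sec:lions},
and the theorem in Section~\ref{sec:proof}.

\subsection{The problem at hand}

The unknown $f=f_t(x,v)$ is real-valued and solves
\begin{equation}\label{eq:kin}
  \partial_t f+\cT f=\sigma\cL f \quad\text{in }\Omega\times\sV,
  \qquad
  \tilde\gamma_-f=\cR\gamma_+f \quad\text{on }\Gamma_+ .
\end{equation}
Here $\cT=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v$, the collision operator
$\cL$ acts on $v$, and $\sigma=\sigma(x)$ may vanish. The velocity set
$\sV$ is the support of a reference measure $\mathrm dv$, for instance
Lebesgue measure, surface measure on a sphere, or counting measure. In
the last two cases there is no force term.

If $\Omega$ has a boundary, with outer normal $\nn$, we set
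$\Gamma_+=\{(x,v)\in\partial\Omega\times\sV:\nn\cdot v\ge0\}$. The trace
on $\Gamma_+$ is $\gamma_+f$, and $\tilde\gamma_-f(x,v)$ is the trace at
the reflected point $(x,v-2(\nn\cdot v)\nn)$. The reflection is
understood to preserve $(\sV,\mathrm dv)$. The wall is described by a
kernel $R\ge0$, which may contain Dirac masses:
\begin{equation}\label{eq:wall}
  \cR g(x,v)=\int_{\nn\cdot v_*\ge0}g(x,v_*)R(x,v,v_*)\,(\nn\cdot v_*)\dd v_*,
  \qquad
  \int_{\nn\cdot v\ge0}R(x,v,v_*)\,(\nn\cdot v)\dd v=1 .
\end{equation}

\subsection{Previous results and contribution}

Geometric control conditions come from the wave equation \cite{BLR}. For
the linear Boltzmann equation with degenerate $\sigma$, exponential
relaxation was obtained non-constructively in \cite{BS,HKL} and
constructively in \cite{EM}. Bounded domains without degeneracy are
treated constructively in \cite{BCMT}. The theorem of \cite{DHHM} allows
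degeneracy, boundaries and diffusive collisions together. Its method is
presented in a model case in \cite{DHHMnotes} and extended to
non-equilibrium steady states in \cite{Dietert}. These three works all
rely on Bogovski\u{\i}'s right inverse of the divergence \cite{Bog}, and
we know of no other proof of the general theorem.

We keep three ideas from \cite{DHHM}: testing $f^2$ against the dual
problem, localising at the scale $(1+|\nabla\phi|^2)^{-1/2}$, and reading
the gradient of the density from velocity moments. The last one, with its
link to inequalities of Poincar\'e--Lions type, comes from \cite{AAMN};
see also \cite{CLW,CDHMM}. The simplifications are the following.
\begin{itemize}
\item \emph{No divergence equation is solved.} In
  \cite[Section~2]{DHHM} one solves a weighted Neumann problem, localises
  its solution, and corrects each piece with Bogovski\u{\i}'s singular
  integral. We mollify the density instead. Mollifiers supported in a
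  cone are classical \cite{Calderon}, and the identity behind our
  Lemma~\ref{lem:smooth} is the one used by Costabel, McIntosh and
  Taggart \cite{CMT} on Lipschitz epigraphs.
\item \emph{No global average is estimated.} Subtracting $cf_\infty$
  removes the second duality argument of \cite[Section~3.6]{DHHM}. With
  it go the transport mapping condition, the auxiliary semigroup and the
  weighted averages of \cite[Sections~3.1 and~3.4]{DHHM}.
\item \emph{No boundary compatibility is assumed.} Hypothesis~4 of
  \cite{DHHM} always holds, by the convexity argument of Darroz\`es and
  Guiraud \cite{DG}; see \eqref{eq:wallbound}.
\end{itemize}

\subsection{Abstract assumptions}\label{sec:hyp}

We number the hypotheses as in \cite{DHHM}, so there is no Hypothesis~4.

\begin{hypothesis}[Geometry]
  $\Omega$ is a smooth open subset of $\R^d$ or the unit torus $\T^d$.
  The set $\sV=-\sV$ spans $\R^d$. Moreover
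  $0\le\sigma\in L^\infty(\Omega)$, $\phi\in C^2(\Omega)$ and
  $\int_\Omega\ee^{-\phi}=1$.
\end{hypothesis}

\begin{hypothesis}[Equilibrium]
  For some probability density $M>0$ on $\sV$, the function
  $f_\infty=\ee^{-\phi}M$ is an equilibrium of \eqref{eq:kin}, with
  $\cT f_\infty=\cL f_\infty=0$ and
  $\tilde\gamma_-f_\infty=\cR\gamma_+f_\infty=\gamma_+f_\infty$.
\end{hypothesis}

We write $\mathrm d\mu=f_\infty^{-1}\dd x\dd v$ on $\Omega\times\sV$ and
$\mathrm d\nu=(\nn\cdot v)f_\infty^{-1}\dd S\dd v$ on $\Gamma_+$, and
$\|\cdot\|$ is the norm of $L^2(\mu)$. Stars denote adjoints in
$L^2(M^{-1})$, $L^2(\mu)$ or $L^2(\nu)$, as appropriate. The dissipation
due to collisions is $\Dc(f)=-2\int\sigma f\cL f\dd\mu$.

\begin{hypothesis}[Microscopic coercivity]
  The operators $\cL$ and $\cL^*$ are real, closable and densely defined
  in $L^2(M^{-1})$, and their domains contain $C_0^\infty(\sV)$. There are
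  $\lambda_1>0$ and a weight $1\le w\in L^1(M)$ such that, for $g$ in the
  domain of $\cL$,
  \[
    \int_\sV\cL g\dd v=0,\qquad
    -\int_\sV g\,\cL g\,\frac{\mathrm dv}{M}
    \ge\lambda_1\int_\sV\Big(g-M\int_\sV g\Big)^2\,\frac{w\dd v}{M}.
  \]
\end{hypothesis}

\setcounter{hypothesis}{4}
\begin{hypothesis}[Control condition]
  Let $\cB=0$ or $\cB=\sigma f_\infty^{-1}\cL^*(f_\infty\,\cdot\,)$, and
  let $\cR^T=f_\infty^{-1}\cR^*(f_\infty\,\cdot\,)$. There are a domain
  $\Sigma\subset\Omega$ with $\inf_\Sigma\sigma>0$, a bounded function
  $\chi\ge0$ vanishing outside $\Sigma\times\sV$, an operator $\fC$ in
  $v$, and constants $T,C_1>0$ with the following properties. The
  solution of
  \begin{equation}\label{eq:dual}
    \partial_t\varphi-\cT\varphi-\cB\varphi=-\fC\varphi-\chi w\varphi,
    \qquad\gamma_+\varphi=\cR^T\tilde\gamma_-\varphi,
    \qquad\varphi_0=1
  \end{equation}
  is bounded on $[0,T]$ and satisfies $\varphi_T\le1/2$. For $t\in[0,T]$
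  and smooth $f$,
  \begin{equation}\label{eq:errors}
    \int\big[\cB^*(f^2)-2f\sigma\cL f\big](1-\varphi_t)\dd\mu
    +\int\fC^*(f^2)\,\varphi_t\dd\mu
    \le C_1\big(\|f\|\,\Dc(f)^{1/2}+\Dc(f)\big).
  \end{equation}
\end{hypothesis}

\begin{hypothesis}[Macroscopic coercivity]
  Let $W=(1+|\nabla\phi|^2)^{1/2}$, extended by continuity to
  $\partial\Sigma$. There are $A,\epsilon,\lambda_2>0$ such that:
  \begin{enumerate}
  \item[(a)] $|\nabla^2\phi|\le AW$ on $\Sigma$, and hence
    $|\nabla W|\le AW$;
  \item[(b)] for each $p\in\partial\Sigma$, in suitable orthonormal
    coordinates, $\Sigma$ coincides inside $B(p,\epsilon/W(p))$ with the
    strict epigraph of a $1$-Lipschitz function;
  \item[(c)] if $Wq,\nabla q\in L^2(\Sigma;\ee^{-\phi})$ and
    $\int_\Sigma q\,\ee^{-\phi}=0$, then
    $\lambda_2\int_\Sigma W^2q^2\ee^{-\phi}\le\int_\Sigma|\nabla q|^2\ee^{-\phi}$.
  \end{enumerate}
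\end{hypothesis}

\begin{remark}
  Each hypothesis follows from its namesake in \cite{DHHM}. There,
  \Hyp5 asks that $\varphi_t\to0$ in $L^\infty$. It bounds the two
  integrals in \eqref{eq:errors} separately, and it contains two further
  bounds, linear in $f$, which we do not need. In \Hyp6, conditions (a)
  and (b) follow from $\epsilon$-regularity, which requires $C^1$ graphs
  of slope at most $1/8$. Condition (c) is the Poincar\'e--Wirtinger
  inequality of \cite{DHHM} for the density $q\,\ee^{-\phi}$ of zero mass.
\end{remark}

\subsection{Main result}

Solutions are understood as in \cite{DHHM}. They belong to
$C^0([0,\infty);L^2(\mu))$, solve \eqref{eq:kin} weakly, conserve mass and
have boundary traces. In this abstract setting, where \eqref{eq:errors} is
stated only for smooth functions, the calculations with $f^2$ are a priori
estimates: the product rule, Green's formula and \eqref{eq:errors} are
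taken to apply to solutions. This is the convention of \cite{DHHM} (see
the paragraph before Theorem~1.15 and Appendix~B there), and we do not add
to its trace theory. We use the convention only for the energy identity
\eqref{eq:energy} and in Proposition~\ref{prop:obs}.
Section~\ref{sec:markov} removes the latter use when the control condition
is imposed on a Markov semigroup.

\begin{theorem}[Exponential relaxation]\label{thm:main}
  Assume \Hyp1, \Hyp2, \Hyp3, \Hyp5 and \Hyp6. There are $C>1$ and
  $\Lambda>0$, computable from the data in these hypotheses, such that
  every solution of \eqref{eq:kin} with mass $m=\int f_0\dd x\dd v$
  satisfies
  \[
    \|f_t-mf_\infty\|\le C\ee^{-\Lambda t}\,\|f_0-mf_\infty\|
    \qquad\text{for all }t\ge0 .
  \]
\end{theorem}

Below, $\lesssim$ stands for an inequality up to a constant that is
computable in this sense.

\subsection{Functional inequality}

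Write $\partial_0=\partial_t$, $\partial_i=\partial_{x_i}$ for
$1\le i\le d$, and $\Sigma_T=(0,T)\times\Sigma$. Let $\|\cdot\|_T$ be the
norm of $L^2(\Sigma_T;\ee^{-\phi}\dd x\dd t)$.

\begin{theorem}[Weighted Poincar\'e--Lions inequality]\label{thm:lions}
  Assume \Hyp1 and \Hyp6. Suppose that $\rho$, $K_i/W$ and $J_{ij}$ belong
  to $L^2(\Sigma_{T+1};\ee^{-\phi})$ and that, as distributions on
  $\Sigma_{T+1}$,
  \begin{equation}\label{eq:grad}
    \partial_i\rho=K_i+\sum_{j=0}^d\partial_jJ_{ij},\qquad i=0,\dots,d .
  \end{equation}
  Then there is $c\in\R$ with
  \[
    \|\rho-c\|_T\lesssim\|K/W\|_{T+1}+\|J\|_{T+1}.
  \]
  The implicit constant depends only on $d$, $T$, $A$, $\epsilon$,
  $\lambda_2$ and $\int_\Sigma W^{-1}\ee^{-\phi}$.
\end{theorem}

We abbreviate \eqref{eq:grad} as $\nabla\rho=K+\nabla\cdot J$. The longer
time interval on the right is harmless in the application, and it lets us
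mollify forwards in time without treating the ends of the cylinder.

\section{The weighted Poincar\'e--Lions inequality}\label{sec:lions}

We approximate $\rho$ by a function whose gradient is square integrable,
and apply the Poincar\'e inequality to the approximation.

\subsection{One-sided mollification}

\begin{lemma}\label{lem:smooth}
  Let $Q,U\subset\R^n$ be open, $r>0$ and $|\omega_0|\le2$. Suppose that
  $z+s\omega\in U$ whenever $z\in Q$, $0\le s\le r$ and
  $|\omega-\omega_0|\le1/2$. If $\rho,K,J\in L^2(U)$ and
  $\nabla\rho=K+\nabla\cdot J$ in $U$, then there is
  $u\in C^\infty(\R^n)$ with
  \[
    \|u-\rho\|_{L^2(Q)}+r\|\nabla u\|_{L^2(Q)}
    \le C_n\big(r\|K\|_{L^2(U)}+\|J\|_{L^2(U)}\big).
  \]
\end{lemma}

\begin{proof}
  By scaling, take $r=1$. Extend $\rho,K,J$ by zero and let
  $g=K+\nabla\cdot J$ on $\R^n$. Then $g=\nabla\rho$ in $U$, and
  $|\hat g|\le(1+|\xi|)(|\hat K|+|\hat J|)$. Fix
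  $\eta_0\in C_0^\infty(B(0,1/2))$ with integral $1$, and set
  \[
    \eta=\eta_0(\cdot-\omega_0),\qquad
    \rho_s(z)=\int\rho(z+s\omega)\,\eta(\omega)\dd\omega,\qquad u=\rho_1 .
  \]
  For $z\in Q$ and $s\le1$ this integral only involves a compact subset of
  $U$. Hence, on $Q$ and for $0<\tau<1$,
  \[
    \nabla u(z)=\int g(z+\omega)\,\eta(\omega)\dd\omega,\qquad
    (u-\rho_\tau)(z)=\int_\tau^1\!\!\int g(z+s\omega)\cdot\omega\,
    \eta(\omega)\dd\omega\dd s,
  \]
  the integrals in $\omega$ being distributional pairings. The right-hand
  sides are defined on all of $\R^n$. They are Fourier multipliers applied
  to $g$, with symbols $\hat\eta(-\xi)$ and
  $\int_\tau^1\widehat{\omega\eta}(-s\xi)\dd s$. Since
  \[
    |\hat\eta(\xi)|+|\widehat{\omega\eta}(\xi)|\le\frac{C_n}{(1+|\xi|)^2}
    \qquad\text{and}\qquad
    \int_0^1\frac{\mathrm ds}{(1+s|\xi|)^2}=\frac1{1+|\xi|},
  \]
  both symbols are bounded by $C_n/(1+|\xi|)$. Apply Plancherel's theorem
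  and let $\tau\to0$, so that $\rho_\tau\to\rho$ in $L^2$.
\end{proof}

\subsection{The local scale}

For $y\in\Sigma$ put $r(y)=\delta/W(y)$, where
$\delta=\frac1{100}\min(1,\epsilon,1/A)$. All the balls built from $r$
below have radius less than $1/2$, so on the torus they may be treated as
Euclidean.

\begin{lemma}\label{lem:scale}
  Let $y\in\Sigma$ and $r=r(y)$. There is a unit vector $e$ such that, for
  all $x\in\Sigma\cap B(y,6r)$:
  \begin{enumerate}
  \item[(i)] $x+sb\in\Sigma$ whenever $0\le s\le12r$ and $|b-e|\le1/2$;
  \item[(ii)] $W(x)/W(y)$ and $\ee^{\phi(x)-\phi(y)}$ lie in $[1/2,2]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Along a path in $\Sigma$ that starts at $y$ and has length at most
  $30r$, the function $\ln W$ varies by at most $30A\delta<\ln2$.
  Consequently $\phi$ varies by at most $30r\cdot2W(y)=60\delta<\ln2$.

  The points in (i) lie in $B(y,24r)$. If this ball is contained in
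  $\Sigma$, any $e$ will do. Otherwise let $p\in\partial\Sigma$ be nearest
  to $y$. The segment $[y,p)$ is a path as above, so $W(p)\le2W(y)$. The
  ball in \Hyp6(b) thus has radius at least $50r$ and contains
  $B(y,24r)$. Let $e$ be the upward direction of the epigraph. The
  vertical component of $b$ is at least $1/2$ and its horizontal component
  has length at most $1/2$, which gives (i).

  For (ii), let $x\ne y$ and $s=2|x-y|$. Then $y+se=x+sb$ with
  $|b-e|=1/2$. By (i), the broken line from $y$ through $y+se$ to $x$ lies
  in $\Sigma$, and its length is at most $5s/2<30r$.
\end{proof}

We use the usual partition of unity for a slowly varying scale (compare
\cite[Section~1.4]{Hormander}). Choose a maximal family of points
$y_k\in\Sigma$ such that the balls $B(y_k,r_k)$, $r_k=r(y_k)$, are
disjoint. For $x\in\Sigma$, the ball $B(x,r(x))$ meets some $B(y_k,r_k)$.
Applying (ii) at the centre of the larger one gives $r(x)\le2r_k$, so
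$|x-y_k|<3r_k$. On $\Sigma$ we may therefore define
\[
  \vartheta_k(x)=\big(4-|x-y_k|/r_k\big)_+,\qquad
  \theta_k=\vartheta_k\Big/\sum_j\vartheta_j,
  \qquad\text{with }\sum_j\vartheta_j\ge1 .
\]
If $x\in\Sigma\cap B(y_k,6r_k)$, then $r(x)/2\le r_k\le2r(x)$ by (ii), and
$B(y_k,r_k)\subset B(x,14r(x))$. By comparing volumes, $x$ belongs to at
most $28^d$ of the balls $B(y_k,6r_k)$. For the same reason these balls
form a locally finite family in $\Sigma$. Thus $\sum_k\theta_k=1$, the
function $\theta_k$ vanishes outside $B(y_k,4r_k)$, and
$|\nabla\theta_k|\lesssim W$.

\subsection{Proof of Theorem~\ref{thm:lions}}

\emph{Step 1: approximation.} Let $e_k$ be the vector given by
Lemma~\ref{lem:scale} at $y_k$. By (i), Lemma~\ref{lem:smooth} applies with
$r=r_k$, $\omega_0=(1/2,e_k)$ and
\[
  Q_k=(0,T)\times\big(\Sigma\cap B(y_k,4r_k)\big),\qquad
  U_k=(0,T+1)\times\big(\Sigma\cap B(y_k,6r_k)\big).
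\]
By (ii), on $U_k$ the weight $\ee^{-\phi}$ is comparable to a constant and
$1/W$ is comparable to $r_k$. We obtain smooth functions $u_k$ with
\[
  \int_{Q_k}\Big(|u_k-\rho|^2+\frac{|\nabla_{t,x}u_k|^2}{W^2}\Big)\ee^{-\phi}
  \lesssim\int_{U_k}\Big(\frac{|K|^2}{W^2}+|J|^2\Big)\ee^{-\phi}.
\]
The function $u=\sum_k\theta_ku_k$ is locally Lipschitz. Since
$\sum_k\nabla\theta_k=0$,
\[
  u-\rho=\sum_k\theta_k(u_k-\rho),\qquad
  \nabla_{t,x}u=\sum_k\big[\theta_k\nabla_{t,x}u_k
  +(u_k-\rho)\nabla_{t,x}\theta_k\big].
\]
The bound $|\nabla\theta_k|\lesssim W$ and the bounded overlap give
\begin{equation}\label{eq:approx}
  \|u-\rho\|_T+\|W^{-1}\nabla_{t,x}u\|_T\lesssim\|K/W\|_{T+1}+\|J\|_{T+1}.
\end{equation}

\emph{Step 2: the Poincar\'e inequality.} Let $a=2A/\sqrt{\lambda_2}$, and
define $c(t)$ by requiring that
\[
  q=\frac{u-c(t)}{W+a}\qquad\text{satisfies}\qquad
  \int_\Sigma q(t,x)\,\ee^{-\phi}\dd x=0 .
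\]
In other words, $c(t)$ is the mean of $u(t,\cdot)$ for the weight
$\ee^{-\phi}/(W+a)$. Therefore $c\in H^1(0,T)$, and the Cauchy--Schwarz
inequality gives
\[
  \|c-c(0)\|_{L^2(0,T)}\le T\|c'\|_{L^2(0,T)}\lesssim\|W^{-1}\partial_tu\|_T .
\]
Next, $\|Wq\|_T\le\|u-c(t)\|_T<\infty$, and $|\nabla W|\le AW$ implies
$|\nabla_xq|\le W^{-1}|\nabla_xu|+(A/a)W|q|$. Applying \Hyp6(c) at almost
every time yields
\[
  \sqrt{\lambda_2}\,\|Wq\|_T\le\|W^{-1}\nabla_xu\|_T
  +\tfrac12\sqrt{\lambda_2}\,\|Wq\|_T .
\]
We absorb the last term and use $|u-c(t)|\le(1+a)W|q|$. Altogether
$\|u-c(0)\|_T\lesssim\|W^{-1}\nabla_{t,x}u\|_T$. With \eqref{eq:approx},
this proves the theorem with the constant $c(0)$.\qed

\section{The quantitative argument}\label{sec:proof}

For a solution $f$ of \eqref{eq:kin}, let $E_t(f)=\|f_0\|^2-\|f_t\|^2$.

\subsection{Dissipation}

Let $g=\gamma_+f$. Since $R\ge0$ and $\cR f_\infty=f_\infty$, the
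Cauchy--Schwarz inequality gives
\[
  \Theta(g):=f_\infty\cR(g^2/f_\infty)-(\cR g)^2\ge0 .
\]
By \eqref{eq:wall}, the integral of $\Theta(g)$ is the dissipation at the
wall, $\Db(f):=\int_{\Gamma_+}[g^2-(\cR g)^2]\dd\nu$. Hence
\begin{equation}\label{eq:wallbound}
  \int_{\Gamma_+}\psi\,\Theta(g)\dd\nu\le\|\psi\|_\infty\,\Db(f)
  \qquad\text{for all }\psi\in L^\infty(\Gamma_+).
\end{equation}
This is Hypothesis~4 of \cite{DHHM}, with constant $1$. Green's formula
gives the energy identity
\begin{equation}\label{eq:energy}
  E_t(f)=\int_0^t\big[\Dc(f_s)+\Db(f_s)\big]\dd s .
\end{equation}
Both terms are non-negative, so $\|f_t\|$ is non-increasing.

\subsection{Following trajectories}

\begin{proposition}\label{prop:obs}
  Every solution, whatever its mass, satisfies
  \[
    \|f_0\|^2\lesssim\int_0^T\!\!\int_{\Sigma\times\sV}f^2w\dd\mu\dd t+E_T(f).
  \]
\end{proposition}

\begin{proof}
  Let $G_t=1-\varphi_{T-t}$, so that $G_T=0$ and $G_0\ge1/2$. Conservation
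  of mass by $\cL$ and $\cR$ means that $\cB1=0$ and $\cR^T1=1$. Thus
  \eqref{eq:dual} becomes
  \[
    \partial_tG+\cT G+\cB G=-(\fC+\chi w)\varphi_{T-t},\qquad
    \gamma_+G=\cR^T\tilde\gamma_-G .
  \]
  Combining this with \eqref{eq:kin},
  \begin{multline*}
    -\frac{\mathrm d}{\mathrm dt}\int f^2G\dd\mu
    =\int\cT(f^2G)\dd\mu+\int\chi w\,\varphi_{T-t}f^2\dd\mu\\
    +\int\big[\cB^*(f^2)-2f\sigma\cL f\big]G\dd\mu
    +\int\fC^*(f^2)\,\varphi_{T-t}\dd\mu .
  \end{multline*}
  The second line is bounded by \eqref{eq:errors}. By Green's formula, the
  two boundary conditions and \eqref{eq:wallbound},
  \[
    \int\cT(f^2G)\dd\mu
    =\int_{\Gamma_+}\big[g^2\,\cR^T\tilde\gamma_-G-(\cR g)^2\,\tilde\gamma_-G\big]\dd\nu
    =\int_{\Gamma_+}\tilde\gamma_-G\;\Theta(g)\dd\nu\le\|G\|_\infty\Db(f).
  \]
  Integrating over $[0,T]$, and using \eqref{eq:energy} and
  $\|f_t\|\le\|f_0\|$, we find
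  \[
    \tfrac12\|f_0\|^2
    \le\|\chi\|_\infty\|\varphi\|_\infty\int_0^T\!\!\int_{\Sigma\times\sV}f^2w\dd\mu\dd t
    +\big(C_1+\|G\|_\infty\big)E_T(f)+C_1\|f_0\|\sqrt{TE_T(f)} .
  \]
  The last term is at most $\frac14\|f_0\|^2+C_1^2TE_T(f)$.
\end{proof}

\subsection{Control of the local average}

\begin{proposition}\label{prop:local}
  For every solution there is $c\in\R$ such that
  \[
    \int_0^T\!\!\int_{\Sigma\times\sV}(f-cf_\infty)^2w\dd\mu\dd t\lesssim E_{T+1}(f).
  \]
\end{proposition}

\begin{proof}
  Write $h=f/f_\infty=\rho+h^\perp$, where $\rho=\int_\sV hM\dd v$. By
  \Hyp3, \eqref{eq:energy} and $\inf_\Sigma\sigma>0$,
  \begin{equation}\label{eq:micro}
    \int_0^{T+1}\!\!\int_{\Sigma\times\sV}|h^\perp|^2wf_\infty\dd x\dd v\dd t
    \lesssim E_{T+1}(f).
  \end{equation}
  Put $v_0=1$. As $\sV$ is even and spans $\R^d$, the functions
  $v_0,\dots,v_d$ are linearly independent on $\sV$. We can therefore fix
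  $\zeta_0,\dots,\zeta_d\in C_0^\infty(\sV)$ with
  $\int\zeta_iv_j\dd v=\delta_{ij}$.

  Since $\cT f_\infty=0$, we have
  $\partial_th+\cT h=\sigma M^{-1}\cL(Mh)$. Testing against $\zeta_i$ gives,
  as distributions in $(t,x)$,
  \[
    \sum_{j=0}^d\partial_j\int_\sV h\,v_j\zeta_i\dd v=\int_\sV h\,\beta_i\dd v,
    \qquad\beta_i:=\sigma\cL^*\zeta_i-\nabla\phi\cdot\nabla_v\zeta_i .
  \]
  This holds in particular for the solution $h=1$, so
  $\int\beta_i\dd v=0$. Inserting $h=\rho+h^\perp$, we obtain
  \eqref{eq:grad} with
  \[
    K_i=\int_\sV h^\perp\beta_i\dd v,\qquad
    J_{ij}=-\int_\sV h^\perp v_j\zeta_i\dd v .
  \]
  By \Hyp3, the functions $v_j\zeta_i$, $\nabla_v\zeta_i$ and
  $\cL^*\zeta_i$ lie in $L^2(M^{-1})$. Hence
  $|K|/W+|J|\lesssim\|h^\perp\|_{L^2(M)}$ at almost every $(t,x)$.
  Theorem~\ref{thm:lions} and \eqref{eq:micro}, in which $w\ge1$, provide
  $c$ with $\|\rho-c\|_T^2\lesssim E_{T+1}(f)$. To finish, use
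  $(h-c)^2\le2|h^\perp|^2+2(\rho-c)^2$, then \eqref{eq:micro} and
  $w\in L^1(M)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By linearity we may assume $m=0$. Take $c$ from
  Proposition~\ref{prop:local}. Mass is conserved and $\|f_\infty\|=1$, so
  \[
    \|f_t-cf_\infty\|^2=\|f_t\|^2+c^2\qquad\text{for all }t .
  \]
  In particular $E_T(f-cf_\infty)=E_T(f)\le E_{T+1}(f)$. We apply
  Proposition~\ref{prop:obs} to the solution $f-cf_\infty$, and then
  Proposition~\ref{prop:local}:
  \[
    \|f_0\|^2\le\|f_0-cf_\infty\|^2\le C_0\big(\|f_0\|^2-\|f_{T+1}\|^2\big)
  \]
  for a computable $C_0\ge2$. Thus $\|f_{T+1}\|\le\|f_0\|/C$ with
  $C=(1-1/C_0)^{-1/2}$. Iterating, and using that $\|f_t\|$ is
  non-increasing, we obtain the theorem with this $C$ and
  $\Lambda=(\ln C)/(T+1)$.
\end{proof}

\section{Application to Markov evolutions}\label{sec:markov}

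This section is not needed for Theorem~\ref{thm:main}. In Case~2 of
Hypothesis~5$'$ of \cite{DHHM}, the control condition is imposed on the
semigroup of \eqref{eq:kin} itself. The authors note that, for the
Fokker--Planck operator, their boundary terms would then need an
approximation argument. When the semigroup is Markov, the following
estimate replaces Proposition~\ref{prop:obs} and involves no traces.

\begin{proposition}
  Let $\cS_t$ be a positive, mass-preserving $C_0$-semigroup on
  $L^1(\Omega\times\sV)$ with $\cS_tf_\infty=f_\infty$, and let $\cS_t'$ be
  its dual on $L^\infty$. Suppose that $\chi\ge0$ is bounded and that
  $\int_0^T\cS_t'\chi\dd t\ge\kappa>0$. Then, for $f_0\in L^2(\mu)$ and
  $f_t=\cS_tf_0$,
  \[
    \kappa\|f_0\|^2\le\int_0^T\!\!\int\chi f_t^2\dd\mu\dd t
    +T\|\chi\|_\infty E_T(f).
  \]
\end{proposition}

\begin{proof}
  We have $\cS_t\big((f_0-\lambda f_\infty)^2/f_\infty\big)\ge0$ almost
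  everywhere for all rational $\lambda$. Expanding and optimising in
  $\lambda$ gives $F_t:=\cS_t(f_0^2/f_\infty)-f_t^2/f_\infty\ge0$. By
  conservation of mass, $\int F_t\dd x\dd v=E_t(f)$. In particular $\cS_t$
  contracts $L^2(\mu)$, so $E_t(f)$ is non-decreasing. For $t\le T$,
  \[
    \int f_0^2\,\cS_t'\chi\dd\mu
    =\int\chi f_t^2\dd\mu+\int\chi F_t\dd x\dd v
    \le\int\chi f_t^2\dd\mu+\|\chi\|_\infty E_T(f).
  \]
  Integrating in $t$ gives the claim.
\end{proof}

The remainder of the proof uses only the weak form of the equation inside
$\Sigma\times\sV$ and the energy inequality \eqref{eq:micro}. If $\chi$
vanishes outside $\Sigma\times\sV$, the conclusion of
Theorem~\ref{thm:main} therefore holds, under \Hyp1--\Hyp3 and \Hyp6, for
every such semigroup whose orbits have these two properties.

\end{document}
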